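\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}[theorem]

\newcommand{\K}{{\bf K}}
\newcommand{\kt}{{\bf K3}}
\newcommand{\kft}{{\bf K4.3}}
\newcommand{\sft}{{\bf S4.3}}
\newcommand{\sfive}{{\bf S5}}
\newcommand{\diff}{{\bf Diff}}
\newcommand{\pskf}{{\bf K4}^-}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\lc}{\textit{lcom}}
\newcommand{\rc}{\textit{rcom}}
\newcommand{\cf}{\textit{conf}}
\newcommand{\Dh}{\Diamond_0}
\newcommand{\Dv}{\Diamond_1}
\newcommand{\Bh}{\Box_0}
\newcommand{\Bv}{\Box_1}
\newcommand{\DD}{\blacklozenge}
\newcommand{\BB}{\blacksquare}
\newcommand{\F}{\mathfrak F}
\newcommand{\M}{\mathfrak M}
\newcommand{\T}{\mathfrak T}
\newcommand{\TS}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hh}{\mathsf h}
\newcommand{\vv}{\mathsf v}
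\newcommand{\di}[1]{\langle #1\rangle}
\newcommand{\hr}{\mathit{hr}}
\newcommand{\vr}{\mathit{vr}}
\newcommand{\rk}{\mathit{rk}}
\newcommand{\Til}{\mathit{Til}}
\newcommand{\loc}{\mathsf{loc}}
\newcommand{\spy}{\mathsf{spy}}

\begin{document}

\title{Undecidable Bimodal Logics with `Weakly Connected' Components:\\
Doing without Transitivity or Confluence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Products and commutators of standard modal logics with $\K$ or $\sfive$ are usually decidable. The general
undecidability theorem for commutators assumes two transitive components and uses both commutativity and confluence.
We show that weak connectedness allows one to drop transitivity, and that for two linear components one can drop
confluence. The logic $\kt$ of all weakly connected frames has the finite model property (fmp), but
$[\kt,\K]$, $\kt\times\K$, $\kt\times\sfive$ and the one-variable fragment of quantified $\kt$ are undecidable.
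Indeed, for decidable and Kripke complete $L$, the product $\kt\times L$ is decidable exactly when $L$ has bounded
branching. The logics of two commuting, not necessarily confluent, $\kft$- or $\sft$-operators are undecidable and
lack the fmp, which answers a question of Kurucz. Finally, each one of the three interaction axioms is enough to make
the fusion of $\kt$ and the logic of `elsewhere' undecidable.
\end{abstract}

\section{Introduction}\label{intro}

A frame $(W,R)$ is \emph{weakly connected} if any two distinct successors of a point are comparable:
\[
\forall x,y,z\,\bigl(xRy\land xRz\to(y=z\lor yRz\lor zRy)\bigr).
\]
The logic of all such frames is denoted by $\kt$. Adding transitivity gives $\kft$, the logic of linear time, and
adding reflexivity as well gives $\sft$. Our subject is the decision problem for bimodal logics in which a weakly
connected modality interacts with a second one. The interactions we consider are \emph{left commutativity},
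\emph{right commutativity} and \emph{confluence}. Their axioms and frame conditions are
\[
\begin{array}{lll}
\text{(lcom)}\quad & \Bv\Bh p\to\Bh\Bv p,\qquad & xR_0yR_1z\ \to\ \exists u\ xR_1uR_0z,\\[3pt]
\text{(rcom)} & \Bh\Bv p\to\Bv\Bh p, & xR_1yR_0z\ \to\ \exists u\ xR_0uR_1z,\\[3pt]
\text{(conf)} & \Dh\Bv p\to\Bv\Dh p, & xR_1y\land xR_0z\ \to\ \exists u\,(yR_0u\land zR_1u).
\end{array}
\]
The \emph{fusion} $L_0\oplus L_1$ of two unimodal logics has none of these axioms, and it inherits the finite model
property (fmp) from its components \cite{FS96,KW91}. The \emph{commutator} $[L_0,L_1]$ has all three, and so does the
\emph{product} $L_0\times L_1$. A basic problem of many-dimensional modal logic \cite{gkwz03} is to find out which
features of the components, and how much interaction, cause undecidability. The following is known.

(I) Combinations with $\K$ or $\sfive$ tend to be decidable. This is shown by filtration for many Horn axiomatisable
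logics \cite{GS98}, and by mosaics and quasimodels for $\kft\times\sfive$, $\kft\times\K$ and many other products
\cite{Reynolds97,gkwz03}. Decidability can be lost if a diagonal constant is added to the language \cite{HKK16}.

(II) Products of two `linear' logics are undecidable \cite{MR99,RZ01}. Gabelaia, Kurucz, Wolter and Zakharyaschev
\cite{gkwz05} extend this to commutators of logics with transitive frames of unbounded depth. Their proof uses all
three interaction axioms.

(III) Hampson and Kurucz \cite{HK15} prove that $[\kft,\diff]$ is undecidable, where $\diff$ is the logic of the
frames $(W,\ne)$. They also obtain undecidability over the corresponding product frames with decreasing domains.

(IV) Less interaction can restore decidability. Frames with expanding domains satisfy (rcom) and (conf) but not
necessarily (lcom), and several undecidable products have decidable expanding versions \cite{gkwz06}.

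(V) Kurucz \cite{Kurucz17} shows that a weakly connected component often destroys the fmp. Her examples include
$[\kt,\K]$, $[\sft,\sfive]$, and the extension of $\kt\oplus\diff$ by (lcom) alone. She asks whether the logic of two
commuting $\kft$-operators has the fmp when confluence is not assumed, and whether (III) extends to her examples with
(lcom) alone.

\medskip
We prove three undecidability theorems, each for a logic that lacks some of the interaction axioms. First, in contrast
with (I) and (IV), combining $\kt$ with $\K$ or $\sfive$ is undecidable as soon as (rcom) and (conf) are present.
Second, the logic of two commuting $\kft$-operators is undecidable and lacks the fmp. This answers the first question
in (V), and shows that the undecidability of $\kft\times\kft$ and $\sft\times\sft$ does not depend on confluence.
Third, (lcom) alone makes $\kt\oplus\diff$ undecidable, which answers the second question for the two logics named in
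\cite[Cor.~3.1]{Kurucz17}. Its variant with $\kft$ in place of $\kt$ remains open.

A universal frame condition can already make a unimodal logic undecidable \cite{HS11}. So we also prove that $\kt$
itself has the fmp, a fact that we could not find in the literature. This leads to a complete classification of the
decidable products $\kt\times L$.

Section~\ref{defs} fixes the notation and recalls the tiling problem. The theorems are stated in
Section~\ref{results}, and Section~\ref{proofs} contains their proofs. Section~\ref{disc} collects the questions that
are left.

\section{Bimodal logics, product frames and tilings}\label{defs}

We use standard notions of modal logic as in \cite{BRV01}. All logics are normal. Bimodal formulas have the operators
$\Box_i$, $\Diamond_i$ for $i<2$, and are interpreted in \emph{2-frames} $(W,R_0,R_1)$. We put
$\Box_i^+\psi=\psi\land\Box_i\psi$, and write $x\models\psi$ when the model is understood. The set of
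$R$-successors of $x$ is $R(x)$.

For unimodal logics $L_0$, $L_1$ and $X\subseteq\{\lc,\rc,\cf\}$, let $[L_0,L_1]^X$ be the least bimodal logic
containing $L_0$ for $\Box_0$, $L_1$ for $\Box_1$, and the axioms in $X$. Thus $X=\emptyset$ gives the fusion, and the
full set gives the commutator. By $\pskf$ we mean the logic of \emph{pseudo-transitive} frames, where $xRyRz$ implies
$x=z$ or $xRz$. Frames for $\diff$ are the symmetric pseudo-transitive ones. The interaction axioms are Sahlqvist
formulas, and $\K$, $\kt$, $\kft$, $\pskf$, $\diff$ and $\sfive$ have finite Sahlqvist axiomatisations. So for these
components, $[L_0,L_1]^X$ is determined by the 2-frames satisfying the corresponding first-order conditions.

The \emph{product} $\F_0\times\F_1$ of frames $\F_i=(W_i,Q_i)$ is the 2-frame on $W_0\times W_1$ whose relation $R_i$
moves coordinate $i$ along $Q_i$ and leaves the other coordinate fixed. It satisfies (lcom), (rcom) and (conf). For
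Kripke complete $L_0$ and $L_1$, the logic $L_0\times L_1$ is determined by all products of a frame for $L_0$ with a
frame for $L_1$. A Kripke complete logic has \emph{bounded branching} if there is $n<\omega$ such that no point in any
of its frames has more than $n$ successors.

We call $\hh=(1,0)$ and $\vv=(0,1)$ \emph{directions}. A \emph{tiling system} $\TS=(T,H_\hh,H_\vv)$ is a finite set
$T$ of \emph{tiles} with two binary relations. It \emph{tiles} $\omega^2$, or a torus $\Z_N^2$, if there is a map
$\tau$ from that set to $T$ with $(\tau(x),\tau(x+e))\in H_e$ for all $x$ and both directions $e$. By K\"onig's lemma,
$\TS$ tiles $\omega^2$ if it tiles arbitrarily large finite squares. Gurevich and Koryakov \cite{GK72} proved that the
systems tiling some torus are recursively inseparable from the systems not tiling $\omega^2$.

We use this as follows. Let $L^-\subseteq L$ be logics, with $L^-$ Kripke complete. Suppose that from $\TS$ we can
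compute a formula $\varphi$ such that
\begin{itemize}
\item[(A)] if $\varphi$ is satisfiable in a frame for $L^-$, then $\TS$ tiles $\omega^2$;
\item[(B)] if $\TS$ tiles a torus, then $\varphi$ is satisfiable in a frame for $L$.
\end{itemize}
Then $\{\TS:\neg\varphi\notin L\}$ separates the two classes of systems, and so $L$ is undecidable.

\section{Results}\label{results}

A \emph{tournament} is an irreflexive frame in which exactly one of $xRy$ and $yRx$ holds whenever $x\ne y$. A frame
\emph{contains} a tournament $\T$ if one of its subframes becomes isomorphic to $\T$ when its loops are deleted.

\begin{theorem}\label{t:one}
Suppose that a bimodal logic $L$ has the following properties:
\begin{itemize}
\item $[\kt,\K]^{\rc,\cf}\subseteq L$;
\item for every finite tournament $\T$ and every $n<\omega$, there is a frame $\F_0\times\F_1$ for $L$ such that
$\F_0$ contains $\T$ and some point of $\F_1$ has at least $n$ successors.
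\end{itemize}
Then $L$ is undecidable.
\end{theorem}

Tournaments and their reflexive closures are weakly connected. Hence:

\begin{corollary}\label{c:one}
Let $L_0$ be $\kt$ or the logic of reflexive weakly connected frames, and let $L_1$ be a Kripke complete logic of
unbounded branching. Then all logics between $[L_0,L_1]^{\rc,\cf}$ and $L_0\times L_1$ are undecidable. In particular,
so are $[\kt,\K]$, $[\kt,\sfive]$, $\kt\times\K$ and $\kt\times\sfive$.
\end{corollary}

Reading $\Bv$ as $\forall x$ identifies bimodal formulas with one-variable first-order modal formulas. The
one-variable fragment of the least predicate extension of $\kt$, with or without the Barcan formula, then becomes a
bimodal logic between $[\kt,\sfive]^{\rc,\cf}$ and $\kt\times\sfive$ (see \cite{gkwz03,SS26}). So we obtain:

\begin{corollary}
The one-variable fragment of quantified $\kt$ is undecidable, with or without the Barcan formula.
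\end{corollary}

The next theorem has two linear components and no confluence. Following \cite{Kurucz17}, an
$(\omega+1,>)$-\emph{type chain} in a frame $(W,R)$ consists of distinct points $x_n$, $n\le\omega$, such that for
$n\ne m$ we have $x_nRx_m$ iff $n>m$.

\begin{theorem}\label{t:two}
Suppose that a bimodal logic $L$ has the following properties:
\begin{itemize}
\item $[\kft,\kft]^{\lc,\rc}\subseteq L$;
\item there is a frame $\F_0\times\F_1$ for $L$ such that both $\F_0$ and $\F_1$ have $(\omega+1,>)$-type chains.
\end{itemize}
Then $L$ is undecidable and lacks the finite model property.
\end{theorem}

\begin{corollary}
Let each of $L_0$, $L_1$ be one of $\kft$, $\sft$, ${\bf GL.3}$, ${\bf Grz.3}$, $\Log(\mathbb Q,<)$. Then all logics
between $[L_0,L_1]^{\lc,\rc}$ and $L_0\times L_1$ are undecidable and lack the fmp.
\end{corollary}

If the second component is pseudo-transitive, one interaction axiom suffices.

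\begin{theorem}\label{t:three}
Suppose that a bimodal logic $L$ has the following properties:
\begin{itemize}
\item $[\kt,\pskf]^{\lc}\subseteq L$;
\item for every finite tournament $\T$, there is a set $W$ with more points than $\T$ such that $\T\times(W,\ne)$ is a
frame for $L$.
\end{itemize}
Then $L$ is undecidable.
\end{theorem}

Our final theorem shows that the undecidability in Theorems~\ref{t:one} and \ref{t:three} comes from the interaction.

\begin{theorem}\label{t:four}
Let $\varphi$ be a unimodal formula of modal depth $d$ with $s$ subformulas. If $\varphi$ is satisfiable in a weakly
connected frame, then it is satisfiable in one with at most $(2^s+1)^d$ points. So $\kt$ has the finite model property
and is decidable.
\end{theorem}

It follows that the finitely axiomatisable fusion $\kt\oplus\diff$ has the fmp and is decidable. When $R_1$ is
symmetric, the conditions (rcom) and (conf) coincide. Theorems~\ref{t:one} and \ref{t:three} therefore cover all the
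remaining choices of axioms:

\begin{corollary}
$[\kt,\diff]^X$ is decidable if and only if $X=\emptyset$.
\end{corollary}

We also get the following classification, proved at the end of the next section.

\begin{corollary}\label{c:dich}
Let $L$ be a decidable and Kripke complete unimodal logic. Then $\kt\times L$ is decidable if and only if $L$ has
bounded branching.
\end{corollary}

\section{Proofs}\label{proofs}

We fix a tiling system $\TS=(T,H_\hh,H_\vv)$. The letter $e$, with or without decorations, ranges over directions.

\begin{proof}[Proof of Theorem~\ref{t:one}.]
Without transitivity, a formula only speaks about points at a bounded distance. We first use weak connectedness to keep
the whole grid within two steps of the root. This is a variant of the spy point technique of hybrid logic \cite{BS95},
with three spies and no nominals. The second modality is then used to close the squares of the grid.

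Take a variable $s_c$ for every \emph{sort} $c=(c_1,c_2)\in\Z_3^2$, and regard the tiles as variables too. These two
kinds of variables are called \emph{labels}. Put $|c|=c_1+c_2\in\Z_3$. For $i\in\Z_3$, let $o_i$ be a further variable
and let $f_i=\bigvee_{|c|=i}s_c$. For $d\in\{\pm\hh,\pm\vv\}$ define
\[
\di d\psi=\bigvee_c\bigl(s_c\land\Dh(s_{c+d}\land\psi)\bigr),\qquad [d]\psi=\neg\di d\neg\psi.
\]
In a model, we write $x\to_d y$ if $xR_0y$ and, for some $c$, we have $x\models s_c$ and $y\models s_{c+d}$. So $\di d$
is the diamond of $\to_d$. Let $\loc$ be the conjunction of
\begin{align}
\label{uniq}
&\text{`exactly one $s_c$ and exactly one $t\in T$ hold'},\\
\label{hide}
&\bigwedge_i\bigl(f_i\to\Bh(f_{i+1}\to\Bh\neg o_i)\bigr),\\
\label{match}
&\bigwedge_e\bigwedge_{t\in T}\Bigl(t\to\bigvee_{(t,t')\in H_e}\bigl(\di e t'\land[e]t'\bigr)\Bigr),\\
\label{rigid}
&\Bh^+\bigwedge_{\ell\text{ a label}}\bigl((\ell\to\Bv\ell)\land(\neg\ell\to\Bv\neg\ell)\bigr).
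\end{align}
Write $f=f_0\lor f_1\lor f_2$. For any formula $\theta$, let $\spy(\theta)$ be the conjunction of
\begin{align}
\label{spies}
&\bigwedge_i\Dh\bigl(o_i\land\neg o_{i+1}\land\Bh\neg o_{i-1}\land\neg f\land\Bh\neg f_i\land\Dh f_{i+1}\bigr),\\
\label{all}
&\Bh\Bh(f\to\loc\land\theta).
\end{align}

\begin{lemma}\label{l:spy}
Suppose that $\spy(\theta)$ is satisfied in a model where $R_0$ is weakly connected. Then $\loc\land\theta$ holds
throughout some non-empty set $G$ that is closed under $\to_\hh$ and $\to_\vv$.
\end{lemma}

\begin{proof}
Let $a_i$, $i\in\Z_3$, be witnesses for \eqref{spies}. They are distinct and have a common predecessor. As
$a_{i+1}\models\Bh\neg o_i$, weak connectedness gives $a_iR_0a_{i+1}$. Put
\[
G=\{x: a_{i-1}R_0x\text{ and }x\models f_i,\text{ for some }i\in\Z_3\}.
\]
This set is non-empty by \eqref{spies}, and its points satisfy $\loc\land\theta$ by \eqref{all}.

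Suppose $a_{i-1}R_0x$, $x\models f_i$ and $x\to_e z$. By \eqref{uniq} at $x$, we have $z\models f_{i+1}$. Both $x$ and
$z$ differ from $a_i$, because $a_i\models\neg f$. The points $x$ and $a_i$ are successors of $a_{i-1}$, and
$a_i\models\Bh\neg f_i$. So $xR_0a_i$. Now $z$ and $a_i$ are successors of $x$, and $z\models\Bh\neg o_i$ by
\eqref{hide}. So $a_iR_0z$, and $z\in G$.
\end{proof}

We apply this lemma to the formula $\Dv\varrho$, where $q$ is a new variable and
\[
\varrho=\bigwedge_{e,e',e''}[e]\bigl(q\land[e'][-e'']\neg q\bigr).
\]

\begin{lemma}\label{l:oneA}
If $\spy(\Dv\varrho)$ is satisfiable in a 2-frame with {\rm (rcom)}, {\rm (conf)} and weakly connected $R_0$, then
$\TS$ tiles $\omega^2$.
\end{lemma}

\begin{proof}
Take $G$ from Lemma~\ref{l:spy}, and let $G'$ be the set of all $R_1$-successors of points in $G$. Suppose $x\in G$
and $xR_1u$. Then $x$ and $u$ have the same labels, by \eqref{rigid}. Moreover:
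\begin{itemize}
\item If $x\to_e z$, then (conf) gives $w$ with $uR_0w$ and $zR_1w$. By \eqref{rigid}, $u\to_e w$.
\item If $u\to_e w$, then (rcom) gives $z$ with $xR_0zR_1w$. By \eqref{rigid}, $x\to_e z$.
\end{itemize}
In both cases $z\in G$. So $R_1\cap(G\times G')$ is a label-preserving bisimulation for $\to_\hh$ and $\to_\vv$. In
particular, $G'$ is closed under these relations, and each of its points has a unique sort, a unique tile, and a
successor in each direction.

\begin{claim}\label{c:square}
Let $u\in G'$ and $u\models\varrho$. If $u\to_{e_1}u_1$, $u\to_{e_2}u_2$ and $e_1+e_1'=e_2+e_2'$, then there is $w$
with $u_1\to_{e_1'}w$ and $u_2\to_{e_2'}w$.
\end{claim}

Indeed, if $u_1=u_2$, then comparing sorts gives $e_1=e_2$, so $e_1'=e_2'$ and any $\to_{e_1'}$-successor will do.
Otherwise, by weak connectedness and symmetry, we may assume $u_1R_0u_2$. Take $w$ with $u_1\to_{e_1'}w$. The sort of
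$w$ is that of $u_2$ plus $e_2'$, so $w\ne u_2$. By $\varrho$ we have $u_2\models q$ and $w\models[-e_2']\neg q$, which
excludes $wR_0u_2$. Weak connectedness at $u_1$ gives $u_2R_0w$. This proves the claim.

For $x\in G\cup G'$ and a word $\pi=e_1\dots e_n$, let $\Til(x,\pi)$ be the set of tiles at the ends of the paths
$x\to_{e_1}\dots\to_{e_n}y$. It is non-empty, and by bisimilarity
\begin{equation}\label{bis}
\Til(x,\pi)=\Til(u,\pi)\qquad\text{whenever $x\in G$ and $xR_1u$.}
\end{equation}
We show by induction on the length of $\pi$ that all these sets are singletons. By \eqref{bis} it is enough to treat
$x\in G$. Lengths $0$ and $1$ are covered by \eqref{uniq} and \eqref{match}. For $\pi=ee'\pi'$, choose $u$ with
$xR_1u$ and $u\models\varrho$. Then $\Til(x,\pi)$ is the union of the sets $\Til(u_1,e'\pi')$ with $u\to_e u_1$. These
are singletons by the induction hypothesis. By Claim~\ref{c:square}, any two of them include a common non-empty set
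$\Til(w,\pi')$, and so they are all equal.

Claim~\ref{c:square} also shows that $\Til(u,\hh\vv\pi')$ and $\Til(u,\vv\hh\pi')$ intersect. Hence
$\Til(x,\hh\vv\pi')=\Til(x,\vv\hh\pi')$ for all $x\in G$ and all $\pi'$. As $G$ is closed under both relations, two
adjacent letters can be interchanged anywhere in a word. So $\Til(x,\pi)$ depends only on $x$ and the sum of the
letters of $\pi$. Fix $x\in G$, and let $\tau(m,n)$ be the element of $\Til(x,\hh^m\vv^n)$. By \eqref{match}, $\tau$ is
a tiling of $\omega^2$.
\end{proof}

For the converse, let $\tau$ be a tiling of $\Z_N^2$. By repeating it, we may assume that $3$ divides $N$. Each
$x\in\Z_N^2$ then has a sort $\bar x$, its reduction modulo $3$. Let $\T_N$ be a tournament on
$\Z_N^2\cup\{r,a_0,a_1,a_2\}$ whose relation $R$ satisfies the following, for $x,x'\in\Z_N^2$:
\begin{itemize}
\item all other points are successors of $r$, and $a_iRa_{i+1}$;
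\item $xRa_i$ if $|\bar x|=i$, and $a_iRx$ otherwise;
\item if $x'\equiv x+e\pmod 3$, then $xRx'$ when $x'=x+e$, and $x'Rx$ when $x'\ne x+e$.
\end{itemize}
These requirements do not conflict, since $\hh$, $\vv$, $-\hh$, $-\vv$ are distinct and non-zero modulo $3$. The
remaining pairs are oriented arbitrarily.

Let $\F_0$ contain $\T_N$. Call a model on $\F_0\times\F_1$ \emph{standard} if $o_i$ holds exactly at the points
$(a_i,y)$, the labels at $(x,y)$ are $s_{\bar x}$ and $\tau(x)$ for $x\in\Z_N^2$, and no label holds elsewhere. In a
standard model, for all $x\in\Z_N^2$ and all $y$,
\begin{equation}\label{std}
\text{the only $\to_e$-successor of $(x,y)$ is $(x+e,y)$, and }\ (x,y)\not\to_{-e}(x-e,y).
\end{equation}
The first part gives \eqref{match} at $(x,y)$. The formulas \eqref{uniq} and \eqref{rigid} hold there by the
definition of the labels. The edges at the $a_i$ give \eqref{hide} at $(x,y)$ and \eqref{spies} at $(r,y)$. Therefore
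\begin{equation}\label{stdspy}
\text{if $(x,y)\models\theta$ for all $x\in\Z_N^2$, then $(r,y)\models\spy(\theta)$.}
\end{equation}

\begin{lemma}\label{l:oneB}
If $\F_0$ contains $\T_N$ and a point $y_*$ of $\F_1$ has at least $N^2$ successors, then $\spy(\Dv\varrho)$ is
satisfiable in $\F_0\times\F_1$.
\end{lemma}

\begin{proof}
Choose distinct successors $y_x$ of $y_*$, for $x\in\Z_N^2$. Take a standard model where $q$ holds exactly at the
points $(x+\hh,y_x)$ and $(x+\vv,y_x)$. By \eqref{stdspy}, it suffices to show $(x,y_x)\models\varrho$. By \eqref{std},
this can only fail if
\[
(x+e+e',y_x)\to_{-e''}(x+e_1,y_x)
\]
for some directions $e,e',e'',e_1$. Then $e+e'\equiv e_1+e''\pmod 3$. Since $2\hh$, $\hh+\vv$ and $2\vv$ are distinct
modulo $3$, it follows that $x+e_1=(x+e+e')-e''$. This contradicts \eqref{std}.
\end{proof}

Lemmas~\ref{l:oneA} and \ref{l:oneB} establish (A) and (B), and so Theorem~\ref{t:one} is proved.
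\end{proof}

\medskip
\begin{proof}[Proof of Theorem~\ref{t:two}.]
As in \cite{gkwz05,Kurucz17}, we generate a diagonal backwards from a corner, and tell its points apart by their
horizontal and vertical ranks. In those papers confluence guarantees that a step in one dimension preserves the rank in
the other. Here a step may lower both ranks, so a newly generated point could have infinite rank. We get around this by
showing that there are still enough full rectangles (Claim~\ref{c:grid}), and by using them to express inequalities
between the two ranks (Claim~\ref{c:ineq}). The same inequalities define multiplication by $2$ and $3$, which lets us
use the familiar coding of $(i,j)$ by $2^i3^j$.

To allow for reflexive and dense frames, we use the `tick' operators of \cite{Spaan93,gkwz05}. For $i<2$, take a
variable $b_i$ and put
\[
\DD_i\psi=\bigl(b_i\land\Diamond_i(\neg b_i\land(\psi\lor\Diamond_i\psi))\bigr)\lor
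\bigl(\neg b_i\land\Diamond_i(b_i\land(\psi\lor\Diamond_i\psi))\bigr),\qquad \BB_i\psi=\neg\DD_i\neg\psi.
\]
In a model, let $xS_iy$ mean that $x$ has an $R_i$-successor $z$ that differs from $x$ on $b_i$ and satisfies $z=y$ or
$zR_iy$. Then $\DD_i$ is the diamond of $S_i$.

We use further variables $a_1,a_2,a_3,a',p,q$, and $t^0,t^1$ for each $t\in T$. Let $H_1$ be the identity on $T$, and
put $H_2=H_\hh$, $H_3=H_\vv$. Let $\gamma$ be the conjunction of the following formulas, for $i<2$ and $k=1,2,3$:
\begin{align}
\label{tick}
&(b_i\to\Box_{1-i}b_i)\land(\neg b_i\to\Box_{1-i}\neg b_i),\\
\label{edge}
&\Diamond_i\BB_{1-i}\bot\to\BB_{1-i}\bot,\\
\label{ak}
&(a_k\leftrightarrow\DD_0^k\BB_1a_k)\land(a_k\to\Bv a_k)\land(\Dh\BB_1a_k\to\BB_1a_k),\\
\label{amirror}
&(a'\leftrightarrow\DD_1\BB_0a')\land(a'\to\Bh a')\land(\Dv\BB_0a'\to\BB_0a'),\\
\label{pq}
&(p\to\neg a_1\land\BB_0\neg p)\land(q\to\neg a'\land\BB_1\neg q),\\
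\label{lab}
&\text{`exactly one $t^i$ holds'}\ \land\ \bigwedge_{t\in T}(t^i\to\Box_{1-i}t^i),\\
\label{mult}
&\DD_0^{k-1}\BB_1a_k\land\neg a_k\ \to\bigvee_{(t,u)\in H_k}(t^1\land u^0).
\end{align}
Let $\psi_\TS$ be the conjunction of $\Bh^+\Bv^+\gamma$ and
\begin{align}
\label{start}
&\DD_1\DD_0(p\land\BB_0\bot\land\BB_1\bot),\\
\label{hgen}
&\BB_1\bigl(\DD_0p\to\DD_0(q\land\DD_0p\land\BB_0\BB_0\neg p)\bigr),\\
\label{vgen}
&\BB_0\bigl(\DD_1q\to\DD_1(p\land\DD_1q\land\BB_1\BB_1\neg q)\bigr).
\end{align}

\begin{lemma}\label{l:twoA}
Let $\F$ be a 2-frame with {\rm (lcom)} and {\rm (rcom)} in which both relations are transitive and weakly connected.
If $\psi_\TS$ is satisfiable in $\F$, then $\F$ is infinite and $\TS$ tiles $\omega^2$.
\end{lemma}

\begin{proof}
Suppose $r\models\psi_\TS$. We may assume that $\F$ is generated by $r$. By transitivity and commutativity, $\gamma$
then holds everywhere. The first claim is essentially contained in \cite{gkwz05,Kurucz17}.

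\begin{claim}\label{c:basic}
For $i<2$:
\begin{itemize}
\item[{\rm (i)}] $S_i\subseteq R_i$, and each of $xR_iyS_iz$ and $xS_iyR_iz$ implies $xS_iz$.
\item[{\rm (ii)}] If $y$ and $z$ have a common $R_i$-predecessor, then $yS_iz$ or $S_i(y)\subseteq S_i(z)$.
\item[{\rm (iii)}] $S_i$ commutes with $R_{1-i}$ and with $S_{1-i}$.
\end{itemize}
\end{claim}

\begin{proof}
(i) By transitivity, $xS_iy$ holds iff $b_i$ changes its value along some $R_i$-path from $x$ to $y$.

(ii) If $y=z$ or $zR_iy$, then the inclusion holds by (i). Suppose $yR_iz$ but not $yS_iz$, so that $y$ and $z$ agree
on $b_i$. Let $u$ be any $R_i$-successor of $y$ differing from $y$ on $b_i$. Then $u\ne z$, and $uR_iz$ would give
$yS_iz$. So $zR_iu$, and the inclusion follows.

(iii) Suppose that $Q$ commutes with $R_i$ and only relates points agreeing on $b_i$. Given $x_0Qy_0$ and an
$R_i$-path $y_0,\dots,y_n$, commutativity yields an $R_i$-path $x_0,\dots,x_n$ with $x_jQy_j$ for all $j$. Conversely,
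given an $R_i$-path $x_0,\dots,x_n$ and $x_nQy_n$, it yields such a path $y_0,\dots,y_n$. As $b_i$ changes along one
path iff it changes along the other, $Q$ commutes with $S_i$. By \eqref{tick}, this applies to $Q=R_{1-i}$, for both
values of $i$. Consequently it also applies to $Q=S_{1-i}$.
\end{proof}

Let $\rk_i(x)\le\omega$ be the supremum of the lengths of the finite $S_i$-paths starting at $x$. We write $\hr$ for
$\rk_0$ and $\vr$ for $\rk_1$. By (i) and (iii), neither rank increases along $R_0$ or $R_1$. If $\rk_i(x)$ is finite,
then $\rk_i$ strictly decreases along every $S_i$-step from $x$.

\begin{claim}\label{c:grid}
Let $m,n<\omega$, $\hr(x)\ge m$ and $\vr(x)=n$. Then there are points $g(i,j)$, for $i\le m$ and $j\le n$, with
\[
g(m,n)=x,\qquad g(i+1,j)\,S_0\,g(i,j)\ \ (i<m),\qquad g(i,j+1)\,S_1\,g(i,j)\ \ (j<n).
\]
They satisfy $\vr(g(i,j))=j$ and $\hr(g(i,j))\ge i$. If $\hr(x)=m$, then $\hr(g(i,j))=i$.
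\end{claim}

\begin{proof}
We first find $y$ and $z$ with $xS_1^nyS_0^mz$. This is trivial if $m=0$ or $n=0$, so assume $m,n>0$. Take $x'$ with
$xS_0^mx'$. Then $\vr(x')\le n$, and $\vr(x')>0$ by \eqref{edge}. So $x'S_1z$ for some $z$ with $\vr(z)=0$. By (iii),
there is $y$ with $xS_1yS_0^mz$, and $\vr(y)=0$ by \eqref{edge}. If $n>1$, take $y'$ with $xS_1^{n-1}y'$ and
$\vr(y')=1$. As $S_1(y')\not\subseteq S_1(y)=\emptyset$, (ii) gives $y'S_1y$. Thus $xS_1^ny$.

This path supplies the points $g(m,j)$ and $g(i,0)$. The others are obtained square by square, applying (iii) to
$g(i+1,j+1)\,S_1\,g(i+1,j)\,S_0\,g(i,j)$ to get $g(i,j+1)$. The paths inside the rectangle give the lower bounds on the
ranks. Since $xS_1^{n-j}g(m,j)$, we have $\vr(g(i,j))\le\vr(g(m,j))\le j$. Likewise, if $\hr(x)=m$, then
$\hr(g(i,j))\le\hr(g(i,n))\le i$.
\end{proof}

\begin{claim}\label{c:ineq}
Let $k\in\{1,2,3\}$, $0\le l\le k$ and $\vr(x)=n<\omega$. Then
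\[
x\models\DD_0^l\BB_1a_k\qquad\text{iff}\qquad\hr(x)\ge kn+l.
\]
In particular, by \eqref{ak}, $x\models a_k$ iff $\hr(x)\ge k(n+1)$.
\end{claim}

\begin{proof}
Put $\alpha_l=\DD_0^l\BB_1a_k$. The truth of $\alpha_l$ passes from a point to its $R_0$-predecessors: by \eqref{ak} if
$l=0$, and by (i) if $l>0$. We use induction on $n$ and, for fixed $n$, on $l$.

Let $l=0$. For $n=0$ both sides are true, so let $n>0$. If $x\models\BB_1a_k$, take $y$ with $xS_1y$ and $\vr(y)=n-1$.
Then $y\models a_k$, and so $\hr(x)\ge\hr(y)\ge kn$ by the induction hypothesis.

Conversely, let $\hr(x)\ge kn$. Claim~\ref{c:grid} gives $w$ with $xS_1w$, $\vr(w)=n-1$ and $\hr(w)\ge kn$. So
$w\models a_k$. Consider any $y$ with $xS_1y$. If $y=w$ or $wR_1y$, then $y\models a_k$ by \eqref{ak}. Otherwise
$yR_1w$, by weak connectedness. Then $\hr(y)\ge kn$ and $\vr(y)=n-1$, so $y\models a_k$ by the induction hypothesis.

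Now we pass from $l<k$ to $l+1$. If $\hr(x)\ge kn+l+1$, then Claim~\ref{c:grid} gives $w$ with $xS_0w$, $\vr(w)=n$ and
$\hr(w)\ge kn+l$. So $w\models\alpha_l$ and $x\models\alpha_{l+1}$.

Conversely, let $xS_0y$ and $y\models\alpha_l$. Claim~\ref{c:grid} with $m=1$ gives $w$ such that $xS_0w$ and
$\vr(w)=n$. If $w=y$ or $wR_0y$, then $w\models\alpha_l$. Otherwise $yR_0w$, and so $\vr(y)=n$. In either case, some
$S_0$-successor of $x$ has vertical rank $n$ and satisfies $\alpha_l$. Its horizontal rank is at least $kn+l$, and so
$\hr(x)\ge kn+l+1$.
\end{proof}

The frame conditions, \eqref{tick} and \eqref{edge} are symmetric in the two dimensions, and \eqref{amirror} is the
mirror image of \eqref{ak} for $k=1$. So the same argument shows that, when $\hr(x)$ is finite, $x\models a'$ iff
$\vr(x)>\hr(x)$. By \eqref{pq} we obtain
\begin{equation}\label{fin}
\begin{array}{l}
\text{if $x\models p$ and $\vr(x)<\omega$, then $\hr(x)<\omega$;}\\[2pt]
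\text{if $x\models q$ and $\hr(x)<\omega$, then $\vr(x)<\omega$.}
\end{array}
\end{equation}

\begin{claim}\label{c:diag}
For every $n<\omega$, there is a point $x_n$ both of whose ranks are finite and at least $n$.
\end{claim}

\begin{proof}
Suppose that $y$ and $z$ have a common $R_i$-predecessor, $y\models\chi\land\BB_i\neg\chi$,
$z\models\DD_i\chi\land\BB_i\BB_i\neg\chi$, and $\rk_i(y)$ is finite. Then
\begin{equation}\label{next}
zS_iy\qquad\text{and}\qquad\rk_i(z)=\rk_i(y)+1.
\end{equation}
Indeed, $S_i(z)\not\subseteq S_i(y)$, so $zS_iy$ by (ii). If $zS_iz'$, then $z'S_iy$ fails, so
$S_i(z')\subseteq S_i(y)$ by (ii), and $\rk_i(z')\le\rk_i(y)$.

We choose the $x_n$ so that, in addition, $x_n\models p$ and $rS_1u_nS_0x_n$ for some $u_n$. The point $x_0$ comes from
\eqref{start}. Given $x_n$, let $z$ be the $S_0$-successor of $u_n$ provided by \eqref{hgen}. By \eqref{pq} and
\eqref{next}, $zS_0x_n$ and $\hr(z)=\hr(x_n)+1$. So $\vr(z)\ge n$, and $\vr(z)$ is finite by \eqref{fin}.

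By (iii), $rS_0uS_1z$ for some $u$. Let $x_{n+1}$ be the $S_1$-successor of $u$ provided by \eqref{vgen}. By
\eqref{pq} and \eqref{next}, $x_{n+1}S_1z$ and $\vr(x_{n+1})=\vr(z)+1$. So $\hr(x_{n+1})\ge n+1$, and this rank is
finite by \eqref{fin}. Finally, (iii) gives $u_{n+1}$.
\end{proof}

By Claim~\ref{c:diag}, $\F$ is infinite. Fix $M<\omega$, and apply Claim~\ref{c:grid} to $x_M$ with $m=\hr(x_M)$. We
get a rectangle in which $g(i,j)$ has horizontal rank $i$ and vertical rank $j$. By \eqref{lab}, the tile $t$ with
$g(i,j)\models t^0$ depends only on $i$; call it $\sigma_0(i+1)$. The tile $t$ with $g(i,j)\models t^1$ depends only
on $j$; call it $\sigma_1(j+1)$.

Let $n\ge1$ and $kn\le M$. By Claim~\ref{c:ineq}, the antecedent of \eqref{mult} holds at $g(kn-1,n-1)$. Hence
$(\sigma_1(n),\sigma_0(kn))\in H_k$. The case $k=1$ says that $\sigma_0$ and $\sigma_1$ agree on $\{1,\dots,M\}$. The
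cases $k=2,3$ then say that $(i,j)\mapsto\sigma_0(2^i3^j)$ tiles the square $\{0,\dots,l\}^2$ whenever $6^l\le M$. As
$M$ is arbitrary, $\TS$ tiles $\omega^2$.
\end{proof}

\begin{lemma}\label{l:twoB}
Let $\F_0$ and $\F_1$ be frames for $\kft$ having $(\omega+1,>)$-type chains. If $\TS$ tiles $\omega^2$, then
$\psi_\TS$ is satisfiable in $\F_0\times\F_1$.
\end{lemma}

\begin{proof}
Consider either component $(W,R)$, with its chain $x_n$, $n\le\omega$. We may assume that it is generated by
$x_\omega$, so that any two distinct points are comparable. Let $\rho(x)$ be the least $n<\omega$ with $x=x_n$ or
$x_nRx$, and let $\rho(x)=\omega$ if there is none. Then $\rho(x_n)=n$ for all $n\le\omega$, and $xRy$ implies
$\rho(x)\ge\rho(y)$. By comparability, $\rho(x)>\rho(y)$ implies $xRy$.

Let $\tau$ tile $\omega^2$. Put $\sigma(2^i3^jl)=\tau(i,j)$ for all positive $l$ coprime to $6$, and let
$\sigma(\omega+1)$ be any tile. Then $(\sigma(n),\sigma(kn))\in H_k$ for $1\le n<\omega$. At a point $(x,y)$ with
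$\rho(x)=m$ and $\rho(y)=n$, we evaluate the variables as follows:
\[
\begin{array}{lcl@{\qquad\quad}lcl}
b_0&\text{iff}&m\text{ is finite and odd},& b_1&\text{iff}&n\text{ is finite and odd},\\
a_k&\text{iff}&n<\omega\text{ and }m\ge k(n+1),& a'&\text{iff}&m<\omega\text{ and }n\ge m+1,\\
p&\text{iff}&m=n<\omega,& q&\text{iff}&m=n+1<\omega,\\
t^0&\text{iff}&t=\sigma(m+1),& t^1&\text{iff}&t=\sigma(n+1).
\end{array}
\]
Then $(x,y)S_0(x',y)$ iff $\rho(x)>\rho(x')$, and similarly for $S_1$. So $\DD_0$ and $\DD_1$ are evaluated as the
diamonds of $(\omega+1,>)\times(\omega+1,>)$ at $(m,n)$. For $n<\omega$, the formula $\DD_0^l\BB_1a_k$ holds iff
$m\ge kn+l$. For $n=\omega$, it holds iff $l=0$ and $m=\omega$. The mirror statements hold for $a'$. An $R_0$-step
preserves $n$ and does not increase $m$, and symmetrically for $R_1$. These observations give
\eqref{tick}--\eqref{lab} at all points.

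The antecedent of \eqref{mult} holds only if $m+1=k(n+1)<\omega$, or $k=1$ and $m=n=\omega$. In both cases its
consequent holds too. Finally, at $(\omega,\omega)$, formula \eqref{start} is witnessed by $(0,0)$, formula
\eqref{hgen} by the pairs $(n+1,n)$, and formula \eqref{vgen} by the pairs $(n+1,n+1)$.
\end{proof}

The components of a product frame for $L$ are frames for $\kft$, and a tiling of a torus yields one of $\omega^2$. So
Lemmas~\ref{l:twoA} and \ref{l:twoB} give (A) and (B), and $L$ is undecidable. Moreover, if $\TS$ is any system that
tiles $\omega^2$, then $\neg\psi_\TS\notin L$, although $\neg\psi_\TS$ is valid in all finite frames for $L$.
\end{proof}

\medskip
\begin{proof}[Proof of Theorem~\ref{t:three}.]
We return to the notation of the proof of Theorem~\ref{t:one}. Lemma~\ref{l:spy} needs no interaction, so only the
formula $\theta$ has to be changed. Take new variables $m$ and $p$, and put
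\[
\Delta=\bigl\{\di\hh p,\ \ \di\vv p,\ \ \di\hh\di\vv p\lor\di\vv\di\hh p\bigr\}.
\]
Let $\theta$ be the conjunction of
\begin{align}
\label{main}
&m\land\Bv(\neg m\land\Dv m),\\
\label{name}
&\Dv\Bigl(p\land\Bh\neg p\land\bigwedge_e[-e]\neg\di e p\Bigr),\\
\label{atmost}
&\bigwedge_{\chi\in\Delta}\Bv(\chi\to\Bv\neg\chi).
\end{align}

\begin{lemma}\label{l:threeA}
If $\spy(\theta)$ is satisfiable in a 2-frame with {\rm (lcom)}, weakly connected $R_0$ and pseudo-transitive $R_1$,
then $\TS$ tiles $\omega^2$.
\end{lemma}

\begin{proof}
Take $G$ from Lemma~\ref{l:spy}. Let $x\in G$ and $xR_1u$. By \eqref{main}, $u$ has an $R_1$-successor satisfying $m$.
By pseudo-transitivity and \eqref{main}, every such successor is $x$. So $uR_1x$, and $u$ determines $x$. For each
$x\in G$, choose a witness $x^\circ$ for \eqref{name}. Then the following hold for all $x,y\in G$.
\begin{itemize}
\item[(a)] If $x^\circ$ and $y^\circ$ have a common $R_0$-predecessor, then $x=y$. Indeed, both points satisfy
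$p\land\Bh\neg p$, so $x^\circ=y^\circ$ by weak connectedness.
\item[(b)] Each $\chi\in\Delta$ holds at no more than one $R_1$-successor of $x$. For two distinct such points $u$,
$u'$ we would have $uR_1xR_1u'$, hence $uR_1u'$, contrary to \eqref{atmost}.
\item[(c)] If $x\to_e y$ and $yR_1w$, then $xR_1u$ and $u\to_e w$ for some $u$. This follows from (lcom) and
\eqref{rigid}.
\end{itemize}

Suppose $x\in G$, $x\to_e y$ and $x\to_e y'$. By (c), there are $R_1$-successors $u$, $u'$ of $x$ with
$u\to_e y^\circ$ and $u'\to_e y'^\circ$. Then $u=u'$ by (b), and $y=y'$ by (a). Together with \eqref{match}, this shows
that $\to_\hh$ and $\to_\vv$ are total functions on $G$.

To see that they commute, let $x\to_\hh z\to_\vv y$ and $x\to_\vv z'\to_\hh y'$. Apply (c) twice to each path, and then
(b). We get $R_1$-successors $u$, $w$, $w'$ of $x$, $z$, $z'$, respectively, with
\[
u\to_\hh w\to_\vv y^\circ\qquad\text{and}\qquad u\to_\vv w'\to_\hh y'^\circ.
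\]
By \eqref{rigid}, all these points have unique sorts. The sorts of $w$ and $w'$ differ, so by weak connectedness and
symmetry we may assume $wR_0w'$. The sort of $y^\circ$ is that of $w'$ plus $\hh$, so $y^\circ\ne w'$. As
$w'\models\di\hh p$, formula \eqref{name} excludes $y^\circ R_0w'$. Weak connectedness at $w$ gives $w'R_0y^\circ$, and
so $y=y'$ by (a).

Fix $x\in G$, and let $\tau(i,j)$ be the tile at the point reached from $x$ by $i$ steps of $\to_\hh$ and $j$ steps of
$\to_\vv$. By \eqref{match}, this is a tiling.
\end{proof}

\begin{lemma}\label{l:threeB}
If $\TS$ tiles $\Z_N^2$, where $3$ divides $N$, and $|W|>N^2$, then $\spy(\theta)$ is satisfiable in
$\T_N\times(W,\ne)$.
\end{lemma}

\begin{proof}
Choose distinct points $y_*$ and $y_x$, for $x\in\Z_N^2$, in $W$. Take a standard model where $m$ holds exactly at the
points with second coordinate $y_*$, and $p$ holds exactly at the points $(x,y_x)$. Let $x\in\Z_N^2$. Clearly
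\eqref{main} holds at $(x,y_*)$. By \eqref{std} and the irreflexivity of $\T_N$, the point $(x,y_x)$ witnesses
\eqref{name}. The three formulas in $\Delta$ hold at $(x,y)$ only for $y=y_{x+\hh}$, $y=y_{x+\vv}$ and
$y=y_{x+\hh+\vv}$, respectively, which gives \eqref{atmost}. So \eqref{stdspy} applies.
\end{proof}

Lemmas~\ref{l:threeA} and \ref{l:threeB} give (A) and (B), completing the proof of Theorem~\ref{t:three}.
\end{proof}

\medskip
\begin{proof}[Proof of Theorem~\ref{t:four}.]
The \emph{type} of a point is the set of subformulas of $\varphi$ true at it. Simply selecting witnesses level by level
need not terminate: as Lemma~\ref{l:spy} shows, weak connectedness can force late witnesses to be close to the root. We
contract sets of points of the same type instead. The first lemma is a modal version of the edge contraction of
Hartinger and Milani\v c \cite{HM17}.

\begin{lemma}\label{l:contract}
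Let $\M$ be a model on a weakly connected frame $(W,R)$. Let $A$ be a set of points of the same type, and suppose that
$a^*\in A$ is reachable inside $A$ from every point of $A$. Let $h$ map $A$ to $a^*$ and fix all other points. Define a
model on $h[W]$ by restricting the valuation and putting $R'(x)=h[R(x)]$. Then $R'$ is weakly connected, and every
point of $h[W]$ keeps its type.
\end{lemma}

\begin{proof}
As $h$ preserves types in $\M$, the second statement follows by induction on subformulas. For the first, let $xRy$,
$xRz$ and $h(y)\ne h(z)$. We may assume $yRz$. If $y\notin A$, then $h(y)R'h(z)$. If $y\in A$, then $z\notin A$. Take a
path $y=y_0R\dots Ry_n=a^*$ in $A$. Whenever $y_jRz$ and $j<n$, weak connectedness gives $y_{j+1}Rz$ or $zRy_{j+1}$. So
either $a^*Rz$, or $z$ has a successor in $A$. That is, $a^*R'z$ or $zR'a^*$.
\end{proof}

To find a suitable $a^*$ we use compactness, in the spirit of Fine's maximal points \cite{Fine85}.

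\begin{lemma}\label{l:point}
Let $\M$ be a model on a weakly connected frame $(W,R)$, let $P\subseteq W$ be finite, and let $a\in P$. Then there is
a model on a weakly connected frame $(W',R')$, with $P\subseteq W'$, such that
\begin{itemize}
\item the points of $P$ keep their types;
\item $R'(b)=R(b)$ for every $b\in P$ with $R(b)\subseteq P$;
\item $R'(a)$ has at most $2^s$ points outside $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Pass to the ultrafilter extension of $\M$, identifying points with principal ultrafilters. We use the following
standard facts (see \cite{BRV01}). The extension is weakly connected, since Sahlqvist axioms are canonical. A formula
holds at an ultrafilter iff its truth set in $\M$ belongs to that ultrafilter. The successors of $b\in W$ are the
ultrafilters containing $R(b)$, so they are unchanged when $R(b)$ is finite. Finally, the ultrafilters form a compact
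Hausdorff space, on which the accessibility relation is closed.

For a type $t$, let $A_t$ be the set of successors of $a$ in the extension that have type $t$ and lie outside $P$.
These are the ultrafilters containing $\{z\in R(a)\setminus P: z\text{ has type }t\}$, so $A_t$ is closed. Any two
distinct points of $A_t$ are comparable. Suppose $A_t\ne\emptyset$. For $x\in A_t$, let $D(x)$ be the set of points
reachable from $x$ in at most two steps inside $A_t$. This set is closed, because the image of a closed set under a
closed relation on a compact Hausdorff space is closed.

The sets $D(x)$ have the finite intersection property, by Landau's argument for tournaments \cite{Landau53}. Given a
finite non-empty $F\subseteq A_t$, choose $y\in F$ having the largest number of predecessors in $F$, not counting
loops. Suppose $x\in F$ and $y\notin D(x)$. By comparability, $y$ and all its predecessors in $F$ are then predecessors
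of $x$ distinct from $x$. This contradicts the choice of $y$.

By compactness, some $a_t^*$ belongs to $D(x)$ for all $x\in A_t$. Apply Lemma~\ref{l:contract} to the non-empty sets
$A_t$ one after the other. This is possible because they are disjoint, and contracting one of them changes neither the
types nor the edges between points outside it. No $A_t$ meets $P$, so the resulting model is as required.
\end{proof}

Now let $\varphi$ hold at $r$ in a model on a weakly connected frame. Write $B_k$ for the set of points at distance at
most $k$ from $r$. By induction on $k$, we modify the model so that $|B_k|\le(2^s+1)^k$ and $\varphi$ still holds at
$r$. For $k=0$ there is nothing to do. For the step, apply Lemma~\ref{l:point} in turn to each point $a$ at distance
exactly $k$. Each time, let $P$ consist of $B_k$ and the successors of the points already treated. Points at distance
less than $k$, and points already treated, keep their sets of successors. So $B_k$ does not change, and at the end
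$|B_{k+1}|\le|B_k|+2^s|B_k|$.

For $k=d$, the submodel on $B_d$ is weakly connected and satisfies $\varphi$ at $r$.
\end{proof}

\medskip
\begin{proof}[Proof of Corollary~\ref{c:dich}.]
If $L$ has unbounded branching, use Corollary~\ref{c:one}. For the converse we need a standard translation. Given a
finite frame $\mathfrak B=(B,Q)$ and $b\in B$, let $\psi\mapsto\psi^b$ commute with the Booleans, send each variable
$p$ to a new variable $p^b$, and satisfy
\[
(\Dh\psi)^b=\Diamond\psi^b,\qquad(\Dv\psi)^b=\bigvee_{bQb'}\psi^{b'}.
\]
Then $\psi$ is satisfiable in $\F\times\mathfrak B$ at a point with second coordinate $b$ iff $\psi^b$ is satisfiable
in $\F$.

Let $n$ bound the branching of $L$. Suppose that $\varphi$, of modal depth $d$, is satisfied at $(x,y)$ in
$\F_0\times\F_1$, where $\F_0$ is weakly connected and $\F_1$ is a frame for $L$. Only the subframe $\mathfrak B$ of
$\F_1$ within distance $d$ of $y$ matters, and it has at most $(n+1)^d$ points. Applying Theorem~\ref{t:four} to
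$\varphi^y$, we can replace $\F_0$ by a weakly connected frame whose size is bounded by a computable function of
$\varphi$. For each of the finitely many frames $\F_0$ of this kind, the same translation in the other coordinate
reduces the existence of a suitable $\F_1$ to finitely many satisfiability questions for $L$. These are decidable by
assumption.
\end{proof}

\section{Discussion and open problems}\label{disc}

We have seen that weak connectedness causes undecidability under much weaker interaction than that of product frames.
Several questions remain.

\smallskip
(I) The first ones concern the \emph{decision problem} with still fewer assumptions.
\begin{itemize}
\item The tournaments $\T_N$ have cycles, so Theorem~\ref{t:three} does not apply to $[\kft,\diff]^{\lc}$. The
question in \cite{Kurucz17} whether this logic is decidable is not settled here.
\item The proof of Theorem~\ref{t:two} uses the weak connectedness of both relations and both halves of commutativity.
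Are $[\kft,{\bf K4}]^{\lc,\rc}$ and $[\kft,\kft]^{\lc}$ decidable?
\item Is $[\kt,\K]^X$ decidable whenever $X$ omits (rcom) or (conf)? Is $[\kt,\sfive]^{\lc}$ decidable?
\end{itemize}

\smallskip
(II) The frames needed for (B) in Theorems~\ref{t:one} and \ref{t:three} can be taken finite. So these theorems also
apply to logics determined by \emph{finite frames}. For example, satisfiability is undecidable over the finite frames
for $[\kt,\K]$, and over products of finite tournaments with finite clusters. The formulas used for
Theorem~\ref{t:two}, in contrast, have only infinite models.

\smallskip
(III) Theorem~\ref{t:four} puts $\kt$-satisfiability in {\sc NExpTime}. What is its exact \emph{complexity}? Also,
$\kt\times\sfive$ is undecidable while $\kft\times\sfive$ is decidable. Which universal conditions on weakly connected
frames are enough to make the product with $\sfive$ decidable?

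\end{document}
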